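\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\D}{\mathrm{d}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Len}{Len}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmGM}{Theorem}

\title{A short proof of the simultaneous coordinate change formula\\ for the Liouville quantum gravity metric}
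\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The \textit{Liouville quantum gravity (LQG) metric} is the distance function of the formal tensor $e^{\gamma h}(\D x^2 + \D y^2)$, for a Gaussian free field $h$ and $\gamma \in (0,2)$.
  Gwynne and Miller showed that any one conformal map $\phi$ is almost surely an isometry from the metric of $h$ to the metric of $h \circ \phi^{-1} + Q \log|(\phi^{-1})'|$.
  Devlin (2026) used a multiscale analysis of Liouville first passage percolation to construct a version of the metric for which one event of probability one serves for all $\phi$.
  We give a short proof of Devlin's theorem which needs no approximation of the metric and no estimates.
  We read the metric in a random conformal chart, cut out by a Brownian path, and take an essential infimum over the chart.
  The resulting version also satisfies locality for all open subsets simultaneously.
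\end{abstract}

\tableofcontents

\section{Introduction}

Fix $\gamma \in (0,2)$ and let $h$ be a Gaussian free field (GFF) on a planar domain.
\textit{Liouville quantum gravity} (LQG) is the geometry obtained by formally multiplying the Euclidean metric tensor by $e^{\gamma h}$.
Since $h$ is only a distribution, areas and distances in this geometry have to be constructed by renormalization.
The area measure is constructed in \cite{DS11}, and \cite{BP24} is an introduction to the subject.

Distances come from \textit{Liouville first passage percolation} (LFPP).
Put
\begin{align*}
  Q \ \coloneqq \ \frac{2}{\gamma} + \frac{\gamma}{2}, \qquad \xi \ \coloneqq \ \frac{\gamma}{d_{\gamma}},
\end{align*}
with $d_{\gamma}$ the dimension exponent of \cite{DG20}.
The values $\gamma \in (0,2)$ correspond to the subcritical range $0 < \xi < \xi_{\mathrm{crit}}$.
In LFPP, Euclidean arc length is weighted by $e^{\xi h_{\epsilon}^{*}}$, where $h_{\epsilon}^{*}$ is a heat kernel mollification of $h$.
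After rescaling, the resulting distance functions are tight \cite{DDDF20} and converge in probability as $\epsilon \to 0$ \cite{GM21a}.
Their limit is the \textit{LQG metric}.
We will use this metric only through its axioms, which we now recall.

\subsection{Axioms of LQG metrics}

Let $U \subset \CC$ be open.
A \textit{continuous metric} on $U$ is a metric $d$ which generates the Euclidean topology; it may equal $\infty$ on pairs of points in different components.
Continuous metrics carry the Borel $\sigma$-algebra of local uniform convergence, and the space $\cD'(U)$ of distributions carries that of the weak topology.

The length $\Len(P; d)$ of a curve $P \colon [a,b] \to U$ is the supremum of $\sum_i d(P(t_{i-1}), P(t_i))$ over partitions of $[a,b]$.
For an open set $V \subset U$, a continuous function $f \colon V \to \RR$, and $z, w \in V$, set
\begin{align}
  (e^{\xi f} \cdot d)(z, w; V) \ \coloneqq \ \inf_{P} \int_0^{\Len(P; d)} e^{\xi f(P(t))} \, \D t.
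  \label{eq:Weyl}
\end{align}
Here $P$ ranges over the curves in $V$ from $z$ to $w$ which have finite $d$-length and are parameterized by it.
We drop $V$ from the notation when $V = U$.
For $f = 0$ we get the \textit{internal metric} $d(z, w; V)$, and $d$ is a \textit{length metric} if $d = d(\cdot, \cdot; U)$.

A conformal map is an injective holomorphic map.
Given such a map $\phi$ on $U$ and $h \in \cD'(U)$, write
\begin{align*}
  h^{\phi} \ \coloneqq \ h \circ \phi^{-1} + Q \log|(\phi^{-1})'| \ \in \ \cD'(\phi(U)).
\end{align*}
By a GFF on $U$ we mean a zero-boundary GFF on $U$ or the restriction to $U$ of a whole-plane GFF.
A random distribution $h$ is a \textit{GFF plus a continuous function} on $U$ if it can be coupled with a random continuous $f \colon U \to \RR$ so that $h - f$ is a GFF on $U$.
No independence is assumed.

A \textit{$\gamma$-LQG metric} assigns to each open $U \subset \CC$ a measurable map $h \mapsto D_h^U$ from $\cD'(U)$ to the continuous metrics on $U$.
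It must satisfy the following for every GFF plus a continuous function $h$ on $U$.
\begin{enumerate}[label=\Roman*]
  \item \label{ax:Length} \textbf{Length space.} $D_h^U$ is almost surely a length metric.
  \item \label{ax:Local} \textbf{Locality.} For each fixed open $V \subset U$, we have $D_{h|_V}^V = D_h^U(\cdot, \cdot; V)$ almost surely.
  \item \label{ax:Weyl} \textbf{Weyl scaling.} Almost surely, $D_{h+f}^U = e^{\xi f} \cdot D_h^U$ for every continuous $f \colon U \to \RR$.
  \item \label{ax:Coord} \textbf{Coordinate change.} For each fixed conformal map $\phi$ on $U$, we have $D_{h^{\phi}}^{\phi(U)}(\phi(\cdot), \phi(\cdot)) = D_h^U$ almost surely.
\end{enumerate}

The existence of this object is the only result about LQG that our proof uses.

\begin{thmGM}[Gwynne--Miller {\cite{GM21a}, \cite[Definition 1.1 and Theorem 1.3]{GM21b}}]
  For each $\gamma \in (0,2)$, the limit of LFPP extends to a $\gamma$-LQG metric $(D^U)_{U \subset \CC}$.
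\end{thmGM}

In \cite{GM21b}, axiom \ref{ax:Weyl} is stated for bounded $f$, and we will apply it only in that case.
We fix the family $(D^U)$ from now on.
A \textit{version} of it is a $\gamma$-LQG metric $(\hat{D}^U)$ such that $\hat{D}_h^U = D_h^U$ almost surely, whenever $h$ is a GFF plus a continuous function on $U$.

\subsection{Outline of main results}

A quantum surface is a pair $(U, h)$ considered up to the relation $(U, h) \sim (\phi(U), h^{\phi})$.
For its metric to be independent of the representative, the coordinate change formula has to hold for all $\phi$ on one event.
Axiom \ref{ax:Coord} leaves a separate null set for each $\phi$.
Restricting to a countable dense set of maps does not help, because $h \mapsto D_h^U$ is merely measurable.

Sheffield and Wang \cite{SW16} solved the corresponding problem for the area measure.
For the metric, Gwynne and Sung \cite[Section 2.4]{GS22} treated certain random scalings and translations.
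Devlin treated all affine maps in \cite{Dev23}, and then proved the following in \cite[Theorem 1.1]{Dev26}.
Our purpose is to give a simpler proof of it.

\begin{thm}[Devlin]
  \label{thm:Main}
  For every $\xi \in (0, \xi_{\mathrm{crit}})$, the LQG metric has a version $(\hat{D}^U)_{U \subset \CC}$ with the following property.
  \begin{enumerate}[label=\Roman*, start=5]
    \item \label{ax:Strong} \textbf{Strong coordinate change.} Let $U \subset \CC$ be open and let $h$ be a GFF plus a continuous function on $U$.
      Outside a single event of probability zero,
      \begin{align*}
        \hat{D}_{h^{\phi}}^{\phi(U)}(\phi(z), \phi(w)) \ = \ \hat{D}_h^U(z, w)
      \end{align*}
      for all conformal maps $\phi \colon U \to \phi(U)$ and all $z, w \in U$.
  \end{enumerate}
\end{thm}

With no extra work, the proof puts locality, Weyl scaling and coordinate change on the same event.

\begin{thm}
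  \label{thm:All}
  There are measurable maps $\hat{D}^U$ from $\cD'(U)$ to the continuous metrics on $U$, one for each open $U \subset \CC$, such that the following holds.
  If $h$ is a GFF plus a continuous function on $U$, then almost surely
  \begin{align}
    \hat{D}_{(h|_V + f)^{\phi}}^{\phi(V)}(\phi(z), \phi(w)) \ = \ (e^{\xi f} \cdot D_h^U)(z, w; V)
    \label{eq:All}
  \end{align}
  for all open $V \subset U$, all continuous $f \colon V \to \RR$, all conformal $\phi \colon V \to \phi(V)$, and all $z, w \in V$.
\end{thm}

Thus the subdomain, as well as the map, may depend on the field.
One consequence involves only the original family $(D^U)$.
Let $h$ and $h'$ be GFFs plus continuous functions on $U$ and $U'$, coupled in any way.
Then almost surely, each conformal map $\phi$ from an open $V \subset U$ into $U'$ with $(h|_V)^{\phi} = h'|_{\phi(V)}$ is an isometry from $D_h^U(\cdot, \cdot; V)$ to $D_{h'}^{U'}(\cdot, \cdot; \phi(V))$.
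To see this, apply \eqref{eq:All} with $f = 0$ to $(h, V, \phi)$ and to $(h', \phi(V), \id)$.

Here is the idea of the proof.
A conformal map $\psi$ from the unit disk $\DD$ into $U$ proposes a distance between any two points of its image, namely
\begin{align*}
  D_{h \circ \psi + Q \log|\psi'|}^{\DD}\left(\psi^{-1}(z), \psi^{-1}(w)\right).
\end{align*}
By the chain rule, $\psi$ makes the same proposal for $h$ as $\phi \circ \psi$ makes for $h^{\phi}$.
In Section \ref{sec:Charts} we use Brownian motion to put a measure on the maps $\psi$ whose null sets are preserved by $\psi \mapsto \phi \circ \psi$, for every $\phi$.
The essential infimum of the proposals is then covariant for every distribution $h$ and every $\phi$, with no exceptional set.
In Section \ref{sec:Comparison} we deduce from the axioms and Fubini's theorem that, for almost every field, almost every $\psi$ proposes the internal LQG metric on its image.
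Chaining the essential infima therefore gives back the LQG metric, as we check in Section \ref{sec:Proof}.

The proof in \cite{Dev26} starts instead from the almost sure convergence of LFPP \cite{Dev23}.
It combines distortion estimates with a multiscale argument, modelled on that of \cite{GM21b}, to show that coordinate-changed LFPP converges uniformly over families of conformal maps \cite[Section 4.3]{Dev26}.
We neither use nor recover that convergence statement, and we take axiom \ref{ax:Coord} for one deterministic map as known.
The two constructions give the same metric on a quantum surface: two versions satisfying \ref{ax:Strong} agree almost surely at $h$, and hence at all of the fields $h^{\phi}$ at once.

Several ingredients have earlier sources.
Passing to essential values in order to make an almost sure symmetry exact is a classical device.
It is used with Haar measure for actions of locally compact groups (see \cite{Mac62} and \cite[Appendix B]{Zim84}), and with Lebesgue measure for multiplicative functionals of Markov processes \cite{Wal72}.
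Our substitute for Haar measure is suggested by the Brownian loop measure \cite{LW04} and Werner's measure on self-avoiding loops \cite{Wer08}.
Since only null sets matter to us, an ordinary Brownian path is enough.
As in \cite[Section 5]{Dev26}, we assemble the metric from local distances, and use a default metric when the result has the wrong topology.

\section{Preliminaries}

\subsection{Notation}

We write $B_r(z)$ for the open disk with center $z$ and radius $r$, and $\DD = B_1(0)$.
A point is \textit{rational} if it lies in $\QQ + \mathrm{i} \QQ$, and a disk is rational if its center and radius are.
The relation $V \Subset U$ says that $\overline{V}$ is a compact subset of $U$.
For sets $A, A'$, we let $d(A, A')$ be the infimum of $d$ over $A \times A'$.
Open sets are assumed nonempty.

\subsection{Charts}

A \textit{chart} in $U$ is a conformal map $\psi \colon \DD \to \CC$ with $\psi(\DD) \Subset U$.
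The set $\cC(U)$ of charts in $U$ is a separable metrizable space under local uniform convergence, and it is an $F_{\sigma}$ subset of $\cC(\CC)$.
For $h \in \cD'(U)$, $\psi \in \cC(U)$, and $z, w \in U$, define
\begin{align*}
  \psi^{*} h \ \coloneqq \ h \circ \psi + Q \log|\psi'|, \qquad
  d_{h, \psi}(z, w) \ \coloneqq \
  \begin{cases}
    D_{\psi^{*} h}^{\DD}(\psi^{-1}(z), \psi^{-1}(w)) & \text{if } z, w \in \psi(\DD), \\
    \infty & \text{otherwise.}
  \end{cases}
\end{align*}
If $\phi$ is conformal on $U$, the chain rule gives $(\phi \circ \psi)^{*} (h^{\phi}) = \psi^{*} h$.
Hence, for every distribution $h$,
\begin{align}
  d_{h^{\phi}, \phi \circ \psi}(\phi(z), \phi(w)) \ = \ d_{h, \psi}(z, w).
  \label{eq:ChainRule}
\end{align}

\begin{lemma}
  \label{lemma:Measurable}
  The distribution $\psi^{*} h$ is a jointly measurable function of $(h, \psi) \in \cD'(U) \times \cC(U)$.
  So is $d_{h, \psi}(z, w)$, for fixed $z, w \in U$.
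\end{lemma}

\begin{proof}
  Suppose $\psi_n \to \psi$ in $\cC(U)$.
  By Rouch\'e's theorem, a given compact subset of $\psi(\DD)$ lies in $\psi_n(\DD)$ for large $n$, and on it $\psi_n^{-1} \to \psi^{-1}$ uniformly, together with all derivatives.
  So for $\rho \in C_c^{\infty}(\DD)$, the pairing
  \begin{align*}
    \langle \psi^{*} h, \rho \rangle \ = \ \left\langle h, |(\psi^{-1})'|^2 \, \rho \circ \psi^{-1} \right\rangle + Q \langle \log|\psi'|, \rho \rangle
  \end{align*}
  is continuous in $\psi$.
  It is also measurable in $h$, and is therefore jointly measurable.
  It is standard that pairings with test functions generate the Borel $\sigma$-algebra of $\cD'(\DD)$, which gives the first claim.
  The second follows because $\{\psi : z, w \in \psi(\DD)\}$ is open, $\psi^{-1}(z)$ and $\psi^{-1}(w)$ are continuous on this set, and $(d, u, v) \mapsto d(u, v)$ is continuous.
\end{proof}

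\section{Random charts from Brownian motion}
\label{sec:Charts}

This section does not involve the field.
Its goal is the following.

\begin{prop}
  \label{prop:Charts}
  There are finite Borel measures $m_U$ on $\cC(U)$, one for each open $U \subset \CC$, with the following properties.
  \begin{enumerate}[label=(\roman*)]
    \item \label{m:Monotone} If $V \subset U$, then $m_V \leq m_U$ on $\cC(V)$.
    \item \label{m:Cover} Each $z \in U$ is the center of a disk $B$ such that $m_U\{\psi : B \subset \psi(\DD)\} > 0$.
    \item \label{m:Invariant} If $\phi$ is conformal on $U$, then the image of $m_U$ under $\psi \mapsto \phi \circ \psi$ has the same null sets as $m_{\phi(U)}$.
  \end{enumerate}
\end{prop}

The charts will be Riemann maps onto complementary components of a Brownian path.
Let $\cK(U)$ be the space of nonempty compact connected subsets of $U$, with the Hausdorff distance.
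Let $X$ be a planar Brownian motion with a standard Gaussian starting point, and let $T$ be an independent exponential time.
Write $\nu$ for the law of $X[0,T] \in \cK(\CC)$.

\begin{lemma}
  \label{lemma:Levy}
  Let $\phi$ be conformal on $U$, let $N \subset \cK(U)$ be Borel, and put $\phi(N) \coloneqq \{\phi(K) : K \in N\}$.
  Then $\nu(N) = 0$ if and only if $\nu(\phi(N)) = 0$.
\end{lemma}

\begin{proof}
  The variables $X_0$ and $T$ have positive densities.
  So $\nu(N) = 0$ if and only if, for Lebesgue-almost every starting point $y$, the set $\{t \geq 0 : X[0,t] \in N\}$ is almost surely Lebesgue-null.
  Only starting points $y \in U$ and times $t$ before the exit time $\tau$ from $U$ contribute.

  Start $X$ at $y \in U$.
  L\'evy's conformal invariance theorem \cite[Theorem 7.20]{MP10} provides a Brownian motion $X'$ started at $\phi(y)$ such that
  \begin{align*}
    \phi(X_t) \ = \ X'_{\sigma(t)} \quad \text{for } t < \tau, \qquad \text{where } \sigma(t) \coloneqq \int_0^t |\phi'(X_s)|^2 \, \D s.
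  \end{align*}
  Thus $\sigma$ maps $\{t : X[0,t] \in N\}$ into $\{s : X'[0,s] \in \phi(N)\}$.
  Both $\phi$ and $\sigma$ are $C^1$ diffeomorphisms onto their images, so preimages of Lebesgue-null sets under them are null.
  Hence $\nu(\phi(N)) = 0$ implies $\nu(N) = 0$.
  For the converse, use $\phi^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Charts}]
  On triples $(K, x, \theta) \in \cK(\CC) \times \CC \times (\RR / 2\pi\ZZ)$, let $\lambda$ be the product of $\nu$, the standard Gaussian law, and the uniform law.
  Let $\cT(U)$ be the set of triples such that $x$ lies in a bounded component $O$ of $\CC \setminus K$ and $K \cup O \subset U$.
  For such a triple, $O$ is simply connected because $K$ is connected, and $O \Subset U$ because $\partial O \subset K$.
  Let $\psi_{K, x, \theta} \in \cC(U)$ be the conformal map from $\DD$ onto $O$ which sends $0$ to $x$ and whose derivative at $0$ has argument $\theta$.
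  Define
  \begin{align*}
    m_U(A) \ \coloneqq \ \lambda\left\{(K, x, \theta) \in \cT(U) : \psi_{K, x, \theta} \in A\right\}.
  \end{align*}

  We first check that this makes sense.
  The set $\cT(\CC)$ is Borel, since ``$x \notin K$'' and ``$x$ lies in the unbounded component of $\CC \setminus K$'' are both open conditions.
  Suppose $(K_n, x_n, \theta_n) \to (K, x, \theta)$ in $\cT(\CC)$, with components $O_n$ and $O$.
  Each compact connected neighbourhood of $x$ in $O$ eventually avoids $K_n$ and contains $x_n$, so it eventually lies in $O_n$.
  Each disk centered on $\partial O$ eventually meets both $O_n$ and $K_n$, so it eventually meets $\partial O_n$.
  By the Carath\'eodory kernel theorem \cite[Theorem 1.8]{Pom92}, these two facts imply $\psi_{K_n, x_n, \theta_n} \to \psi_{K, x, \theta}$ locally uniformly.
  So the chart depends continuously on the triple.
  In particular $\cT(U)$, which is cut out of $\cT(\CC)$ by the conditions $K \subset U$ and $\psi_{K, x, \theta} \in \cC(U)$, is Borel.

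  \textit{Proof of \ref{m:Monotone}:} This holds because $\cT(V) \subset \cT(U)$.

  \textit{Proof of \ref{m:Cover}:} Choose $r$ with $B_{2r}(z) \subset U$, and let $B \coloneqq B_r(z)$ and $R \coloneqq B_{2r}(z) \setminus \overline{B}$.
  Fix a polygonal path in $R$ which goes once around $z$ and then crosses its initial segment transversally.
  With positive probability, $X|_{[0,1]}$ is so close to this path that it stays in $R$ and disconnects $B$ from $\infty$.
  In that case the same is true of $X[0,t]$ for all $t$ in some interval $[1, 1 + \epsilon)$.
  So $\nu$ gives positive mass to the sets $K \subset R$ which disconnect $B$ from $\infty$.
  For any such $K$, any $x \in B$, and any $\theta$, we have $B \subset O \subset B_{2r}(z)$ and $(K, x, \theta) \in \cT(U)$.

  \textit{Proof of \ref{m:Invariant}:} For triples with $K \subset U$ and $x \in U$, set
  \begin{align*}
    \Phi(K, x, \theta) \ \coloneqq \ \left(\phi(K), \phi(x), \theta + \arg \phi'(x)\right).
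  \end{align*}
  This is the product of the map in Lemma \ref{lemma:Levy} with a diffeomorphism in $(x, \theta)$.
  By Fubini's theorem, $\Phi$ and $\Phi^{-1}$ preserve $\lambda$-null sets.
  Now let $(K, x, \theta) \in \cT(U)$.
  Since $O \Subset U$, the set $\phi(O)$ is a bounded domain with boundary $\phi(\partial O) \subset \phi(K)$.
  It is disjoint from $\phi(K)$, so it is the component of $\CC \setminus \phi(K)$ containing $\phi(x)$.
  Thus $\Phi$ maps $\cT(U)$ into $\cT(\phi(U))$, and onto it by the same argument for $\phi^{-1}$.
  Uniqueness of the Riemann map gives $\psi_{\Phi(K, x, \theta)} = \phi \circ \psi_{K, x, \theta}$, and \ref{m:Invariant} follows.
\end{proof}

\section{Comparison with the LQG metric in almost every chart}
\label{sec:Comparison}

We now show that almost every chart reports the correct distances.

\begin{prop}
  \label{prop:Comparison}
  Let $h$ be a GFF plus a continuous function on $U$.
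  Almost surely, $m_U$-almost every chart $\psi$ has the following property.
  For all bounded continuous $f \colon \psi(\DD) \to \RR$ and all $u, v \in \DD$,
  \begin{align}
    D_{\psi^{*} h + f \circ \psi}^{\DD}(u, v) \ = \ (e^{\xi f} \cdot D_h^U)\left(\psi(u), \psi(v); \psi(\DD)\right).
    \label{eq:Comparison}
  \end{align}
\end{prop}

The exceptional sets must not depend on $f$.
To arrange this, we will apply axiom \ref{ax:Weyl} to the field seen through a random chart, which the next lemma allows us to do.
It uses three basic properties of the GFF (see \cite{She07}, \cite{BP24}).
\begin{itemize}
  \item The restriction of a GFF on $U$ to an open set $W \Subset U$ is the sum of a zero-boundary GFF on $W$ and a random harmonic function (the Markov property).
  \item The zero-boundary GFF is conformally invariant.
  \item Write $(k, e)_{\nabla} \coloneqq -\frac{1}{2\pi} \langle k, \Delta e \rangle$, and let $e_n \in C_c^{\infty}(\DD)$ form an orthonormal basis of $H_0^1(\DD)$ for this inner product.
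    A zero-boundary GFF $\mathring{h}$ on $\DD$ almost surely equals $\sum_n (\mathring{h}, e_n)_{\nabla} \, e_n$, with convergence in $H^{-1}(\DD)$.
\end{itemize}

\begin{lemma}
  \label{lemma:Pullback}
  Let $h$ be a GFF plus a continuous function on $U$, and let $\Psi$ be an independent random chart in $U$.
  Then $\Psi^{*} h$ is a GFF plus a continuous function on $\DD$.
\end{lemma}

\begin{proof}
  For a deterministic chart this is the Markov property, so the point is to make the decomposition measurable in the chart.
  Write $h = h_0 + f$ with $h_0$ a GFF and $f$ continuous.
  We may take $\Psi$ independent of $(h_0, f)$.
  As $f \circ \Psi + Q \log|\Psi'|$ is continuous, it is enough to treat $h_0 \circ \Psi$.

  For $k \in \cD'(\DD)$, let $\Pi k \coloneqq \sum_n (k, e_n)_{\nabla} \, e_n$ if the series converges in $H^{-1}(\DD)$, and let $\Pi k \coloneqq 0$ otherwise.
  This is a measurable map.
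  For a fixed chart $\psi$, we have $h_0 \circ \psi = \mathring{h} + \fh$, with $\mathring{h}$ a zero-boundary GFF on $\DD$ and $\fh$ harmonic.
  Since $(\fh, e_n)_{\nabla} = 0$ for all $n$, almost surely $\Pi(h_0 \circ \psi) = \mathring{h}$.
  Conditioning on $\Psi$, we see that $\Pi(h_0 \circ \Psi)$ is a zero-boundary GFF, and that $h_0 \circ \Psi - \Pi(h_0 \circ \Psi)$ almost surely has zero Laplacian.
  The difference is therefore a harmonic function.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Comparison}]
  We will show that almost every pair $(h, \psi)$, for the product of the law of $h$ and $m_U$, satisfies:
  \begin{enumerate}[label=(\alph*)]
    \item \label{good:Isometry} each point of $\DD$ has a neighbourhood on which $\psi$ is an isometry from $D_{\psi^{*} h}^{\DD}$ to $D_h^U$;
    \item \label{good:Weyl} $D_{\psi^{*} h + g}^{\DD} = e^{\xi g} \cdot D_{\psi^{*} h}^{\DD}$ for all bounded continuous $g \colon \DD \to \RR$.
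  \end{enumerate}

  Fix $\psi$ and let $W \coloneqq \psi(\DD)$.
  By the Markov property, $h|_W$ is a GFF plus a continuous function on $W$.
  Axiom \ref{ax:Coord} for the map $\psi^{-1}$, followed by axiom \ref{ax:Local}, shows that almost surely
  \begin{align*}
    D_{\psi^{*} h}^{\DD}(u, v) \ = \ D_{h|_W}^{W}(\psi(u), \psi(v)) \ = \ D_h^U(\psi(u), \psi(v); W) \qquad \forall u, v \in \DD.
  \end{align*}
  Each point of $W$ is the center of an open $D_h^U$-ball contained in $W$, of radius $3s$, say.
  Two points of the concentric ball of radius $s$ are at distance less than $2s$, and a curve of length less than $2s$ between them stays in $W$.
  By axiom \ref{ax:Length}, the metrics $D_h^U(\cdot, \cdot; W)$ and $D_h^U$ agree on this smaller ball.
  So for each fixed $\psi$, \ref{good:Isometry} holds almost surely.

  By compactness and continuity, \ref{good:Isometry} is equivalent to the following: for each $n \geq 2$ there is $j \geq 1$ such that $D_{\psi^{*} h}^{\DD}(u, v) = D_h^U(\psi(u), \psi(v))$ for all rational $u, v \in B_{1 - 1/n}(0)$ with $|u - v| < 1/j$.
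  By Lemma \ref{lemma:Measurable}, this condition is jointly measurable in $(h, \psi)$.
  Fubini's theorem gives \ref{good:Isometry} for almost every pair.

  For \ref{good:Weyl}, sample $\Psi$ from the normalized measure $m_U$, independently of $h$.
  By Lemma \ref{lemma:Pullback}, axiom \ref{ax:Weyl} applies to $\Psi^{*} h$, and it says that \ref{good:Weyl} holds for almost every pair.

  By Fubini's theorem again, almost surely \ref{good:Isometry} and \ref{good:Weyl} hold for $m_U$-almost every $\psi$.
  For such a chart, $P \mapsto \psi \circ P$ is a bijection from curves in $\DD$ to curves in $\psi(\DD)$.
  It preserves lengths by \ref{good:Isometry}, since lengths can be computed with arbitrarily fine partitions.
  By \eqref{eq:Weyl}, the right side of \eqref{eq:Comparison} therefore equals $(e^{\xi f \circ \psi} \cdot D_{\psi^{*} h}^{\DD})(u, v)$.
  This equals the left side by \ref{good:Weyl}.
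\end{proof}

\section{Proof of Theorem \ref{thm:Main}}
\label{sec:Proof}

For an open set $U$, an arbitrary $h \in \cD'(U)$, and $z, w \in U$, define
\begin{align}
  \delta_h^U(z, w) \ \coloneqq \ \essinf_{\psi \in \cC(U)} d_{h, \psi}(z, w), \qquad
  \tilde{D}_h^U(z, w) \ \coloneqq \ \inf \sum_{i=1}^{n} \delta_h^U(z_{i-1}, z_i).
  \label{eq:Definition}
\end{align}
The essential infimum is taken with respect to $m_U$.
The second infimum is over all finite chains $z = z_0, z_1, \ldots, z_n = w$ in $U$.
Let $G_U$ be the set of $h$ for which $\tilde{D}_h^U$ is a continuous metric.
Our version of the LQG metric is
\begin{align*}
  \hat{D}_h^U \ \coloneqq \
  \begin{cases}
    \tilde{D}_h^U & \text{if } h \in G_U, \\
    \text{the internal Euclidean metric of } U & \text{otherwise.}
  \end{cases}
\end{align*}
The next lemma is deterministic.

\begin{lemma}
  \label{lemma:Deterministic}
  Let $U \subset \CC$ be open.
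  \begin{enumerate}[label=(\roman*)]
    \item \label{det:Covariant} If $h \in G_U$ and $\phi$ is conformal on $U$, then $h^{\phi} \in G_{\phi(U)}$ and $\hat{D}_{h^{\phi}}^{\phi(U)}(\phi(\cdot), \phi(\cdot)) = \hat{D}_h^U$.
    \item \label{det:Criterion} We have $h \in G_U$ if and only if $\tilde{D}_h^U(B, U \setminus \overline{B'}) > 0$ for all rational disks $B \Subset B' \Subset U$.
    \item \label{det:Measurable} The map $h \mapsto \hat{D}_h^U$ is measurable.
  \end{enumerate}
\end{lemma}

\begin{proof}
  \textit{Proof of \ref{det:Covariant}:} An essential infimum depends on the measure only through its null sets.
  So Proposition \ref{prop:Charts}\ref{m:Invariant} and \eqref{eq:ChainRule} give
  \begin{align*}
    \delta_{h^{\phi}}^{\phi(U)}(\phi(z), \phi(w)) \ = \ \essinf_{\psi \in \cC(U)} d_{h^{\phi}, \phi \circ \psi}(\phi(z), \phi(w)) \ = \ \delta_h^U(z, w).
  \end{align*}
  The same identity follows for $\tilde{D}$.
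  Since $\phi$ is a homeomorphism, it carries a continuous metric to a continuous metric.

  \textit{Proof of \ref{det:Criterion}:} For $a > 0$,
  \begin{align}
    \delta_h^U(z, w) < a \quad \Longleftrightarrow \quad m_U\{\psi : d_{h, \psi}(z, w) < a\} > 0.
    \label{eq:Sublevel}
  \end{align}
  For each $\psi$ the set $\{d_{h, \psi} < a\} \subset U \times U$ is open, so by Fatou's lemma the measure in \eqref{eq:Sublevel} is lower semicontinuous in $(z, w)$.
  Hence $\delta_h^U$ is upper semicontinuous.
  It is symmetric, and it vanishes on the diagonal by Proposition \ref{prop:Charts}\ref{m:Cover}.
  It follows that $\tilde{D}_h^U$ is a $[0, \infty]$-valued pseudometric with $\tilde{D}_h^U(z, w) \leq \delta_h^U(z, w) \to 0$ as $w \to z$.
  By the triangle inequality, it is finite and continuous on pairs of points in the same component of $U$.
  It is infinite on all other pairs, since charts have connected images.

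  So $h \in G_U$ exactly when each Euclidean neighbourhood of each $z \in U$ contains a $\tilde{D}_h^U$-ball centered at $z$.
  The condition in \ref{det:Criterion} implies this: choose $B \ni z$ and $B'$ with $\overline{B'}$ inside the neighbourhood.
  Conversely, for a continuous metric, the compact set $\overline{B}$ is at positive distance from the disjoint closed set $U \setminus B'$.

  \textit{Proof of \ref{det:Measurable}:} By Lemma \ref{lemma:Measurable} and Fubini's theorem, the measure in \eqref{eq:Sublevel} is measurable in $h$, and hence so is $\delta_h^U(z, w)$.
  By upper semicontinuity, the points $z_1, \ldots, z_{n-1}$ in \eqref{eq:Definition} may be taken rational, so $\tilde{D}_h^U(z, w)$ is measurable in $h$.
  The distances between open sets in \ref{det:Criterion} are infima over rational points, so $G_U$ is measurable.
  Thus $\hat{D}_h^U(z, w)$ is measurable in $h$ for all $z, w$.
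  This suffices, because on continuous metrics which are infinite between components, the evaluation maps generate the Borel $\sigma$-algebra.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:All}]
  Measurability is Lemma \ref{lemma:Deterministic}\ref{det:Measurable}.
  Fix a realization of $h$ for which the conclusion of Proposition \ref{prop:Comparison} holds.
  No further null set of fields will be discarded.
  Let $V \subset U$ be open and $f \colon V \to \RR$ continuous, and write
  \begin{align*}
    k \ \coloneqq \ h|_V + f, \qquad d \ \coloneqq \ (e^{\xi f} \cdot D_h^U)(\cdot, \cdot; V).
  \end{align*}
  We have $m_V \leq m_U$, and $f$ is bounded on the image of each chart in $V$.
  So for $m_V$-almost every $\psi$,
  \begin{align}
    d_{k, \psi}(z, w) \ = \ (e^{\xi f} \cdot D_h^U)(z, w; \psi(\DD)) \qquad \forall z, w \in \psi(\DD).
    \label{eq:Proposal}
  \end{align}

  We claim that $\tilde{D}_k^V = d$.
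  The right side of \eqref{eq:Proposal} is at least $d(z, w)$, so $\delta_k^V \geq d$.
  The triangle inequality for $d$ then gives $\tilde{D}_k^V \geq d$.
  For the reverse inequality, let $P \colon [0, L] \to V$ be a curve from $z$ to $w$ parameterized by $D_h^U$-length.
  By compactness, there is a partition $0 = t_0 \leq \cdots \leq t_n = L$ such that each $P[t_{i-1}, t_i]$ lies in one of the disks given by Proposition \ref{prop:Charts}\ref{m:Cover} for $V$.
  For each $i$, the images of a set of charts of positive $m_V$-measure thus contain $P[t_{i-1}, t_i]$.
  Using this piece of $P$ as a competitor in \eqref{eq:Proposal}, we get
  \begin{align*}
    \delta_k^V(P(t_{i-1}), P(t_i)) \ \leq \ \int_{t_{i-1}}^{t_i} e^{\xi f(P(t))} \, \D t.
  \end{align*}
  Summing over $i$ and taking the infimum over $P$ gives $\tilde{D}_k^V(z, w) \leq d(z, w)$, which proves the claim.

  Next let $B \Subset B' \Subset V$ be disks.
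  A curve from $B$ to $V \setminus \overline{B'}$ begins with a segment in $\overline{B'}$ which joins $B$ to $\partial B'$.
  Since $D_h^U$ is a continuous metric,
  \begin{align*}
    d(B, V \setminus \overline{B'}) \ \geq \ D_h^U(\overline{B}, \partial B') \, \min_{\overline{B'}} e^{\xi f} \ > \ 0.
  \end{align*}
  By Lemma \ref{lemma:Deterministic}\ref{det:Criterion}, $k \in G_V$, and so $\hat{D}_k^V = d$.
  Lemma \ref{lemma:Deterministic}\ref{det:Covariant} now gives \eqref{eq:All} for every conformal map $\phi$ on $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
  Let $h$ be a GFF plus a continuous function on $U$.
  Work on the almost sure event that \eqref{eq:All} holds and $D_h^U$ is a length metric.
  Taking $V = U$, $f = 0$, and $\phi = \id$ gives $\hat{D}_h^U = D_h^U$.
  So $\hat{D}$ satisfies axiom \ref{ax:Length}, and we may replace $D_h^U$ by $\hat{D}_h^U$ in \eqref{eq:All}.
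  Axiom \ref{ax:Local} is then the case $f = 0$, $\phi = \id$, and axiom \ref{ax:Weyl} is the case $V = U$, $\phi = \id$.
  The case $V = U$, $f = 0$ is property \ref{ax:Strong}, which contains axiom \ref{ax:Coord}.
  Hence $(\hat{D}^U)_{U \subset \CC}$ is a version of the LQG metric satisfying \ref{ax:Strong}.
\end{proof}

\end{document}
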